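\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm1}{Theorem 1}
\newtheorem*{mainthm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\title[Metric rigidity of discrete sets]{Metric rigidity of discrete sets in the hyperbolic and Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

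\begin{document}

\begin{abstract}
We study complete Riemannian $n$-manifolds containing an isometric copy of a discrete subset of a space form. We show that a subset of $\HH^n$ forces such a manifold to be $\HH^n$ if and only if it accumulates at every point of the ideal boundary. No assumption is made on curvature, volume or topology. This answers a question of Eilat and Klartag for the hyperbolic space of every dimension. We also extend their theorem on nets in the Euclidean plane to all dimensions for manifolds of subexponential volume growth.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic inverse problem in Riemannian geometry is to recover a metric from part of its distance function. In the boundary rigidity problem, the distances are given along a hypersurface. One may also give them on a discrete set only. Throughout the paper, Riemannian manifolds are smooth, connected, complete and of dimension $n\geq2$. A subset $L$ of such a manifold $Y$ \emph{embeds isometrically} in $M$ if there is a map $\iota:L\to M$ with
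\begin{align*}
d_M(\iota(p),\iota(q))=d_Y(p,q),\quad\forall p,q\in L.
\end{align*}
Following \cite{EK}, we call $L$ \emph{metrically rigid} if every $M$ with $\dim M=\dim Y$ in which $L$ embeds isometrically is isometric to $Y$. A discrete set $L$ is a \emph{net} if, for some $\delta>0$, every point of $Y$ is at distance less than $\delta$ from $L$.

Eilat and Klartag \cite{EK} proved that nets in $\R^2$ are metrically rigid. Their proof ends with the theorem of Bangert and Emmerich \cite{BE} on the area growth of planes without conjugate points, which rests on the Gauss--Bonnet formula. For nets in $\R^n$ they showed that $M$ is diffeomorphic to $\R^n$, and they observed that $M$ is flat if its curvature has compact support. They left two problems open: the metric rigidity of discrete sets in simply connected manifolds of nonpositive curvature, and the metric rigidity of nets in $\R^n$ for $n\geq3$.

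The closest results we know for the hyperbolic space require compactness or a curvature bound. Besson, Courtois and Gallot \cite{BCG} characterized closed hyperbolic manifolds by volume and entropy, and their method gives the boundary rigidity of compact domains in $\HH^n$. Bourdon \cite{Bo} proved that a M\"obius embedding of $\partial\HH^n$ in the boundary of a $\mathrm{CAT}(-1)$ space comes from an isometric embedding. M\"obius maps between general $\mathrm{CAT}(-1)$ boundaries were studied by Biswas \cite{Bi}. In our problem the unknown region is noncompact and nothing is given about its curvature.

In this paper, we first solve the problem for the hyperbolic space. The \emph{limit set} of $L\subset\HH^n$ is the set of its accumulation points in $\partial\HH^n$.

\begin{mainthm1}\textup{(Theorem \ref{thm1})}
Let $n\geq2$. A subset of $\HH^n$ is metrically rigid if and only if its limit set is $\partial\HH^n$.
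\end{mainthm1}

Thus all nets in $\HH^n$ and all orbits of discrete groups of finite covolume are metrically rigid. So is any sequence with full limit set, however fast it tends to infinity. As far as we know, this is new even for nets in $\HH^2$. For the Euclidean space we obtain the following.

\begin{mainthm2}\textup{(Theorem \ref{thm2})}
Suppose that a net in $\R^n$ embeds isometrically in a Riemannian $n$-manifold $M$. Then $M$ has no conjugate points and lies within bounded distance of the net. If $M$ has subexponential volume growth, then $M$ is isometric to $\R^n$.
\end{mainthm2}

The growth condition holds if the Ricci curvature of $M$ is bounded from below (Corollary \ref{cor2}). We have not been able to remove it, so Theorem 2 is not a complete answer to the second problem.

The main idea has a parallel in the work of Lee and Yeon \cite{LY} on Frankel's property in the Schwarzschild manifold. The Ricci curvature of that manifold has mean zero over the directions at each point. Along a geodesic, it is positive near the point closest to the center and negative where the geodesic is almost radial. Using Clairaut's relation, Lee and Yeon showed that its integral along the geodesic nevertheless has a sign, and they used this in place of a pointwise curvature condition. We construct a function $\ell(\dot r)/\sinh^nr$ with the same pattern of signs and the same vanishing mean, where $r$ is the distance from a point. Its integral along a minimizing geodesic of an \emph{arbitrary} metric satisfies a sharp inequality, with equality precisely when the hyperbolic Clairaut relation holds. Summing over all geodesics gives a monotonicity formula. The distances in $L$ turn out to bound its value at infinity by its value at the center, so that equality holds on every geodesic.

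We should mention that the vanishing of the mean uses the Riemannian nature of $M$. Some such step is necessary, since Finsler metrics admit local perturbations which do not change the distances outside a ball (\cite{BI2}).

The paper has three more sections. In Section \ref{pre} we prove the inequality along geodesics and the monotonicity formula for both model spaces. Theorem 1 is proved in Section \ref{sec3}, and Theorem 2 in Section \ref{sec4}.

\section{Geometry of manifolds without conjugate points}\label{pre}

\subsection{Model spaces}
Let $Y$ be $\R^n$ or $\HH^n$. Put $\sn r=r$ in the first case and $\sn r=\sinh r$ in the second, and let $\cs=\sn'$ and $\tn=\sn/\cs$. For $r>0$ and $|t|\leq r$, define
\begin{align}\label{am}
a(r,t)=\frac{\tn t}{\tn r},\qquad m(r,t)=\sn r\sqrt{1-a(r,t)^2}=\sqrt{\sn^2r-\cs^2r\,\tn^2t}.
\end{align}
Thus $m^2=r^2-t^2$ for $\R^n$, and $m^2=\cosh^2r/\cosh^2t-1$ for $\HH^n$.

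Consider a unit speed geodesic of $Y$ at distance $\rho>0$ from a point $o$, parametrized so that it is closest to $o$ at $t=0$. Its distance $r(t)$ from $o$ satisfies Clairaut's relation in the form
\begin{align}\label{clairaut}
\dot r=a(r,t),\qquad m(r,t)=\sn\rho.
\end{align}

\subsection{Geodesics}
A \emph{line} is a unit speed geodesic defined on $\R$ which minimizes between any two of its points. In the rest of this section, $(M,g)$ is an $n$-manifold in which every geodesic is a line. Equivalently, $M$ is simply connected and has no conjugate points.

Let $\gamma_w$ be the geodesic with initial vector $w\in SM$, let $\varphi_t$ be the geodesic flow, and let $X$ be the derivative along the flow. We write $\av{\cdot}$ for the average over a unit tangent sphere, and we normalize the Liouville measure by $\int H\dd\mu=\int_M\av{H}\dd\!\Vol$. The volume of the unit ball in $\R^k$ is $\omega_k$.

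Suppose that $H\in L^1(\mu)$ is $C^1$ along almost every orbit and that $XH$ is bounded from below by an integrable function. Then $XH$ is integrable and
\begin{align}\label{inv}
\int XH\dd\mu=0.
\end{align}
This follows by integrating $H\circ\varphi_1-H=\int_0^1XH\circ\varphi_t\dd t$, since $\mu$ is invariant.

Fix $o\in M$. Put $r=d(o,\cdot)$, $B_R=\{r<R\}$ and $c(w)=dr(w)$. On each unit tangent sphere, the distribution of $c$ is
\begin{align}\label{density}
\frac{(n-1)\omega_{n-1}}{n\omega_n}(1-c^2)^{\frac{n-3}{2}}\dd c.
\end{align}
The geodesics through $o$ form a null set, and $|c|<1$ on all the others.

We call a Borel function $\tau:SM\to\R$ a \emph{time function} if
\begin{align}\label{time}
\tau\circ\varphi_t=\tau+t\quad\text{and}\quad|\tau|\leq r.
\end{align}
For example, $r(\gamma_w(T))-T$ is nonincreasing in $T\geq0$ and lies in $[-r(w),r(w)]$ because $\gamma_w$ is a line, so its limit is a time function. We fix a time function and regard $a=a(r,\tau)$ as a function on $SM$.

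\begin{lemma}\label{local}
For every $R>0$ there is $C>0$ such that, on $\{0<r\leq R\}$,
\begin{align*}
|a-c|\leq Cr\quad\text{and}\quad1-|a|\geq C^{-1}(1-|c|).
\end{align*}
\end{lemma}
\begin{proof}
For the first estimate we may assume $r\leq\frac12$. Taylor's formula for $d(\cdot,\gamma_w(\pm1))$ along the segment from $\gamma_w(0)$ to $o$ gives $r(\gamma_w(\pm1))=1\pm rc+O(r^2)$, uniformly in $w$. By (\ref{time}) we have $1\pm\tau\leq r(\gamma_w(\pm1))$. Hence $\tau=rc+O(r^2)$ and $a=c+O(r)$.

Next, $\nabla r$ is in the kernel of $\Hess r$, so $|Xc|\leq C(1-c^2)/r$ on $B_{2R}$. Therefore $1\pm c$ changes by at most a bounded factor along $\gamma_w$ for $|t|\leq r(w)/2$. Applying (\ref{time}) at the times $\pm r(w)/2$, we get
\begin{align*}
r\mp\tau\geq\int_0^{r/2}\big(1\mp c(\varphi_{\pm t}w)\big)\dd t\geq C^{-1}r(1-|c|).
\end{align*}
This implies the second estimate.
\end{proof}

\subsection{An integral inequality along geodesics}
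For $a,c\in(-1,1)$ and $|t|<r$, define
\begin{align*}
F(c)&=\int_0^c(1-u^2)^{-\frac n2}\dd u,&\ell(c)&=(1-c^2)^{1-\frac n2}-(n-1)cF(c),\\
\Psi(r,t)&=\int_0^tm(r,s)^{-n}\dd s,&D(a,c)&=n\int_c^a(u-c)(1-u^2)^{-\frac n2-1}\dd u.
\end{align*}
Note that $D\geq0$, with equality only if $a=c$. Also,
\begin{align}\label{ell}
\ell(0)=1,\quad\ell'(0)=0,\quad\ell''(c)=-n(1-c^2)^{-\frac n2-1}.
\end{align}
So $\ell$ is positive near $c=0$ and negative near $c=\pm1$. The following inequality is our counterpart of the Ricci curvature inequality in \cite{LY}. In classical terms, $D$ is a Weierstrass excess function for the field of curves (\ref{clairaut}).

\begin{prop}\label{ineq}
Along every geodesic which does not pass through $o$,
\begin{align}\label{key}
X\big(\Psi(r,\tau)\big)=\frac{\ell(c)+D(a,c)}{\sn^nr}.
\end{align}
In particular, for $t_1<t_2$,
\begin{align*}
\int_{t_1}^{t_2}\frac{\ell(\dot r)}{\sn^nr}\dd t\leq\Psi(r,\tau)\Big|_{t_1}^{t_2},
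\end{align*}
with equality if and only if $\dot r=a(r,\tau)$ on $[t_1,t_2]$.
\end{prop}
\begin{proof}
By Lemma \ref{local}, $|\tau|<r$ on such a geodesic. From (\ref{am}) we have $\partial_r(m^2)(r,s)=2\sn r\cs r\tn's$. Substituting $u=\tn s/\tn r$, we obtain
\begin{align*}
\partial_t\Psi=\frac{(1-a^2)^{-\frac n2}}{\sn^nr},\qquad
\partial_r\Psi=-\frac{n}{\sn^nr}\int_0^a(1-u^2)^{-\frac n2-1}\dd u.
\end{align*}
Therefore
\begin{align*}
\sn^nr\,(\partial_t\Psi+c\,\partial_r\Psi)=1+n\int_0^a(u-c)(1-u^2)^{-\frac n2-1}\dd u.
\end{align*}
Split the integral at $u=c$. By (\ref{ell}) and Taylor's formula, the right-hand side is $\ell(c)+D(a,c)$.
\end{proof}

\begin{lemma}\label{mean}
Let $\kappa=\pi\omega_{n-1}$. Then $\ell(c)$ and $F(c)$ are integrable on each unit tangent sphere, and
\begin{align*}
\av{\ell(c)}=0,\qquad\av{cF(c)}=\frac{\kappa}{n\omega_n}.
\end{align*}
\end{lemma}
\begin{proof}
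Both functions are bounded by a multiple of
\begin{align*}
G(c):=(1-c^2)^{1-\frac n2}\big(1+|\log(1-c^2)|\big),
\end{align*}
which is integrable against (\ref{density}). Integration by parts gives
\begin{align*}
(n-1)\int_{-1}^1cF(c)(1-c^2)^{\frac{n-3}2}\dd c=\int_{-1}^1\frac{\dd c}{\sqrt{1-c^2}}=\pi.
\end{align*}
The first term of $\ell$ has the same integral against $(1-c^2)^{\frac{n-3}{2}}$.
\end{proof}

We now sum (\ref{key}) over all geodesics. Define
\begin{align*}
P(R)=\kappa+\int_{r<R}\frac{D(a,c)}{\sn^nr}\dd\mu.
\end{align*}

\begin{prop}\label{mono}
The nondecreasing function $P$ is finite, and for almost every $R$,
\begin{align}\label{PP}
P(R)=\int_{\partial B_R}\av{c\,\Psi(R,\tau)}\dd A=\int_{r<R}m(R,\tau)^{-n}\dd\mu.
\end{align}
If $\lim_{R\to\infty}P(R)\leq\kappa$, then $M$ is isometric to $Y$.
\end{prop}
\begin{proof}
Denote the middle term of (\ref{PP}) by $Q(R)$. On bounded sets, Lemma \ref{local} gives
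\begin{align}\label{dom}
|\Psi(r,\tau)|\leq Cr^{1-n}F(|a|)\leq C'r^{1-n}G(c).
\end{align}
It also shows that $r^{n-1}\Psi(r,\tau)-F(c)\to0$ as $r\to0$, uniformly for $c$ in compact subsets of $(-1,1)$. By dominated convergence and Lemma \ref{mean}, $Q(R)\to\kappa$ as $R\to0$.

Let $0\leq\chi\in C_c^\infty(0,\infty)$. Apply (\ref{inv}) to $\chi(r)\Psi(r,\tau)$. Since $\av{\ell(c)}=0$, we get
\begin{align*}
-\int_0^\infty\chi'(R)Q(R)\dd R=\int\chi(r)\frac{D(a,c)}{\sn^nr}\dd\mu.
\end{align*}
Together with $Q(0+)=\kappa$, this shows that $P$ is finite and that $P=Q$ almost everywhere.

Next, let $H=\int_r^\infty\chi(R)\Psi(R,\tau)\dd R$. Since $m$ increases with its first argument, $|\Psi(R,\tau)|\leq|\Psi(r,\tau)|$ for $R\geq r$. So $H$ is integrable by (\ref{dom}). We have
\begin{align*}
XH=-\chi(r)c\,\Psi(r,\tau)+\int_r^\infty\chi(R)m(R,\tau)^{-n}\dd R,
\end{align*}
and (\ref{inv}) gives the second equality in (\ref{PP}).

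Finally, suppose that $\lim P\leq\kappa$. Then $D=0$ almost everywhere, so $\dot r\tn r=\tn\tau$ along almost every geodesic. If $Y=\R^n$, this says $X(r^2/2)=\tau$, and hence $\Hess(r^2/2)=g$. If $Y=\HH^n$, it says that $\cosh r/\cosh\tau$ is constant along the geodesic, and hence $\Hess\cosh r=(\cosh r)g$. These identities hold everywhere by continuity. In both cases $\Hess r=(g-dr^2)/\tn r$, and integration in polar coordinates gives $g=dr^2+\sn^2r\,g_{\Sph}$.
\end{proof}

\section{Metrically rigid subsets of $\HH^n$}\label{sec3}

We prove that the limit set alone decides metric rigidity:

\begin{thm}\label{thm1}
Let $n\geq2$. A subset $L\subset\HH^n$ is metrically rigid if and only if its limit set is $\partial\HH^n$.
\end{thm}

When $L\subset Y$ embeds isometrically in an $n$-manifold $M$, we identify it with its image. We write $(y|q)_p=\frac12\big(d(p,y)+d(p,q)-d(y,q)\big)$ for the Gromov product.

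In $\HH^n$, this product extends continuously to the compactification $\HH^n\cup\partial\HH^n$, with values in $[0,\infty]$. In the ball model centered at $p$,
\begin{align}\label{gromov}
e^{-(\xi|\eta)_p}=\frac{|\xi-\eta|}{2}=\frac1{\cosh\rho},\qquad\xi\neq\eta\in\partial\HH^n,
\end{align}
where $\rho$ is the distance from $p$ to the geodesic with endpoints $\xi$ and $\eta$.

We need three lemmas. The Euclidean case of the first is due to Eilat and Klartag \cite{EK}, and we adapt their argument.

\begin{lemma}\label{pole}
Let $L$ be a subset of $\HH^n$ with full limit set, or a net in $\R^n$, embedded isometrically in $M$. Fix $p\in L$. As $q\in L$ tends to an ideal point $\xi\in\partial Y$, the initial vectors of the minimizing segments from $p$ to $q$ in $M$ converge to a vector $w_p(\xi)$. The map $w_p:\partial Y\to S_pM$ is continuous and has odd degree. Every geodesic through $p$ is a line, and $\exp_p$ is a diffeomorphism.
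\end{lemma}
\begin{proof}
Let $\xi'$ be the ideal point opposite to $\xi$ as seen from $p$ in $Y$. Choose $q_k'\in L$ tending to $\xi'$. In the Euclidean case, choose these points within bounded distance of the ray from $p$ to $\xi'$. For every sequence $q_j\to\xi$ in $L$,
\begin{align*}
\lim_{k\to\infty}\lim_{j\to\infty}(q_j|q_k')_p=0.
\end{align*}
In $\HH^n$ this follows from (\ref{gromov}). In $\R^n$, viewing $\xi$ as a unit vector, the inner limit is $\frac12\big(|q_k'-p|+\xi\cdot(q_k'-p)\big)$, which tends to zero.

Let $\gamma_j$ and $\gamma_k'$ be minimizing segments in $M$ from $p$ to $q_j$ and $q_k'$. Let $w$ and $w'$ be subsequential limits of their initial vectors. For fixed $t>0$, the triangle inequality gives
\begin{align*}
d(\gamma_j(t),\gamma_k'(t))\geq2t-2(q_j|q_k')_p.
\end{align*}
Hence $d(\gamma_w(t),\gamma_{w'}(t))=2t$ for all $t>0$. So $w=-w'$ and $\gamma_w$ is a line.

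Since $w'$ was chosen independently of $(q_j)$, the limit $w_p(\xi)$ exists. It is continuous in $\xi$ by a diagonal argument, and $w_p(\xi')=-w_p(\xi)$. By Borsuk's theorem, $w_p$ has odd degree. In particular it is onto, and the last assertions follow.
\end{proof}

For the next two lemmas, let $L\subset\HH^n$ have full limit set and be embedded isometrically in $M$. Fix $o\in L$ and put $r=d(o,\cdot)$. Write $S=\partial\HH^n$ for the boundary of the ball model centered at $o$, and $(\cdot|\cdot)=(\cdot|\cdot)_o$.

\begin{lemma}\label{buse}
The limit
\begin{align*}
b_\xi(x)=\lim_{L\ni y\to\xi}\big(d(x,y)-d(o,y)\big)
\end{align*}
exists and is continuous on $M\times S$. It has the following properties.
\begin{itemize}
\item[(a)] Each $b_\xi$ is $C^1$, and $(x,\xi)\mapsto-\nabla b_\xi(x)$ is a homeomorphism from $M\times S$ onto $SM$.
\item[(b)] If $w=-\nabla b_\xi(x)$, then $b_\xi(\gamma_w(t))=b_\xi(x)-t$ for all $t\in\R$. In particular, every geodesic of $M$ is a line.
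\item[(c)] $b_\xi(x)+b_\eta(x)\geq-2(\xi|\eta)$, with equality if and only if $\nabla b_\xi(x)=-\nabla b_\eta(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $x$ and put $f(y)=d(x,y)-d(o,y)$ for $y\in L$. This function is bounded, and the triangle inequality gives
\begin{align}\label{tri}
f(y)+f(q)\geq-2(y|q).
\end{align}
For fixed $y$, the point $x$ lies on a ray from $y$ with initial vector $w_y(\zeta)$ for some $\zeta$. By Lemma \ref{pole}, the segments from $y$ to $q$ converge to this ray as $q\to\zeta$. So the difference of the two sides of (\ref{tri}) tends to zero as $q\to\zeta$.

Given $\eta\in S$, choose $y_j\to\eta$ with $f(y_j)\to\bar f:=\limsup_{y\to\eta}f(y)$. By the above, there are $q_j\in L$ with $r(q_j)\geq j$ and $f(y_j)+f(q_j)\leq-2(y_j|q_j)+\frac1j$. Passing to a subsequence, we may assume $q_j\to\xi$ and $f(q_j)\to f_*$. Then $\bar f+f_*\leq-2(\eta|\xi)$, so $\xi\neq\eta$. Using (\ref{tri}) again,
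\begin{align*}
\liminf_{y\to\eta}f(y)+f_*\geq-2(\eta|\xi)\geq\bar f+f_*.
\end{align*}
Hence $b_\eta(x)$ exists. It is $1$-Lipschitz in $x$, and continuous in $\eta$ by a diagonal argument. We have also proved the inequality in (c), and the following:
\begin{align}\label{antipode}
\text{for all $x$ and $\eta$, there is $\xi$ with }b_\xi(x)+b_\eta(x)=-2(\xi|\eta).
\end{align}

The geodesics through $x$ and the points $y\in L$ are lines. Letting $y\to\xi$ along a subsequence, we get a line $\gamma$ with $\gamma(0)=x$ and $b_\xi(\gamma(t))=b_\xi(x)-t$. Since $b_\xi$ is $1$-Lipschitz,
\begin{align}\label{squeeze}
1-d(\cdot,\gamma(-1))\leq b_\xi-b_\xi(x)\leq d(\cdot,\gamma(1))-1.
\end{align}
Both bounds are smooth near $x$ and vanish at $x$. So $b_\xi$ is differentiable at $x$ with gradient $-\dot\gamma(0)$, and $\gamma$ is unique. A limit of such lines has the same property, so $\nabla b_\xi(x)$ is continuous in $(x,\xi)$.

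At $x=o$, the map $\xi\mapsto-\nabla b_\xi(x)$ is $w_o$. By continuity it has odd degree for every $x$, so it is onto. If $\nabla b_\xi(x)=\nabla b_{\xi'}(x)$, then $b_\xi+b_{\xi'}\to-\infty$ along $\gamma$, and the inequality in (c) forces $\xi=\xi'$. This proves (a) and (b).

If equality holds in (c), then $x$ minimizes $b_\xi+b_\eta$, so the gradients are opposite. The converse now follows from (\ref{antipode}) and the injectivity in (a).
\end{proof}

By Lemma \ref{buse}, each $w\in S_xM$ has distinct endpoints $\xi,\eta\in S$ given by $w=-\nabla b_\xi(x)=\nabla b_\eta(x)$, and they are invariant under the flow. Let $\tau(w)=\frac12\big(b_\eta(x)-b_\xi(x)\big)$. Since
\begin{align*}
b_\xi(x)=-(\xi|\eta)-\tau,\qquad b_\eta(x)=-(\xi|\eta)+\tau,\qquad|b_\xi|,|b_\eta|\leq r,
\end{align*}
we see that $\tau$ is a time function and that
\begin{align}\label{cone}
|\tau|+(\xi|\eta)\leq r.
\end{align}
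The same construction in $\HH^n$ makes $(\xi,\eta,\tau)$ a coordinate system on $S\HH^n$. Let $\Pi:SM\to S\HH^n$ be the map preserving $(\xi,\eta,\tau)$, and let $\mu_0$ be the Liouville measure of $\HH^n$.

The relation between the Liouville measure and the cross ratio at infinity is known in negative curvature (\cite{H,O}). In our setting $\Pi$ is not yet known to be injective or differentiable. We get around this by semiconvexity and Minty's parametrization of monotone graphs (\cite{M}).

\begin{lemma}\label{liou}
$\mu(\Pi^{-1}(E))\leq\mu_0(E)$ for every Borel set $E\subset S\HH^n$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\Pi$ is proper, and a finite fiber has at most one point.}
Let $x\in M$ and $\xi\neq\eta$. The point $x$ lies on a ray from $o$, so $b_\zeta(x)=-r(x)$ for some $\zeta$. One of $|\xi-\zeta|$ and $|\eta-\zeta|$ is at least $\frac12|\xi-\eta|$. By (\ref{gromov}) and Lemma \ref{buse}(c),
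\begin{align*}
r(x)\leq\max\{b_\xi(x),b_\eta(x)\}+2(\xi|\eta)+2\log2.
\end{align*}
Therefore $\Pi$ is proper, and so is the $C^1$ function $h=e^{b_\xi}+e^{b_\eta}$ on $M\cong\R^n$.

The critical points of $h$ are the points where $b_\xi=b_\eta$ and $\nabla b_\xi=-\nabla b_\eta$. They correspond bijectively to the fiber of $\Pi$ over $(\xi,\eta,0)$, and by the flow to the fiber over any $(\xi,\eta,t)$. By Lemma \ref{buse}(c), all of them are global minima of $h$. Courant's mountain pass theorem (\cite[Chapter II, Section 1]{St}) states that a coercive $C^1$ function on $\R^n$ with two strict local minima has a critical point which is not a local minimum. So a finite fiber cannot contain two points.

\emph{Step 2: $b(x,\xi)=b_\xi(x)$ is locally semiconvex and $C^1$ on $M\times S$.}
Put $k(\xi,\eta)=-2(\xi|\eta)=\log\frac{1-\xi\cdot\eta}{2}$. Given $(x,\xi)$, let $w=-\nabla b_\xi(x)$ and let $\eta$ be its other endpoint. Lemma \ref{buse}(c) and (\ref{squeeze}) for $b_\eta$ give
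\begin{align*}
b(x',\xi')\geq k(\xi',\eta)-b_\eta(x)+1-d(x',\gamma_w(-1)),
\end{align*}
with equality at $(x,\xi)$. The right-hand side is smooth near $(x,\xi)$. Its second derivatives are bounded locally uniformly, because $w$ and $\eta$ depend continuously on $(x,\xi)$. Hence, in a small coordinate ball $V\subset M\times S$, there is a constant $A$ with
\begin{align}\label{semi}
b(z')\geq b(z)+p(z)\cdot(z'-z)-A|z'-z|^2,\quad\forall z,z'\in V,
\end{align}
where $p=\big(-g(w,\cdot),\,\partial_\xi k(\xi,\eta)\big)$ is continuous. Exchanging $z$ and $z'$ shows that $b$ is $C^1$ with $db=p$.

\emph{Step 3: the area formula.}
Define
\begin{align*}
J:SM\to T^*S\times\R,\qquad J(w)=\big(\xi,\,\partial_\xi k(\xi,\eta),\,b_\xi(x)\big).
\end{align*}
For fixed $\xi$, the map $\eta\mapsto\partial_\xi k(\xi,\eta)$ is a stereographic projection up to sign. So the corresponding map $J_0$ for $\HH^n$ is a diffeomorphism, and $J=J_0\circ\Pi$. Let $\alpha$ be the canonical contact form of $SM$. On $T^*S\times\R$ let $\alpha'=\theta-dt$, where $\theta$ is the tautological form.

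By (\ref{semi}), the map $Z(z)=p(z)+(2A+1)z$ satisfies
\begin{align*}
\big(Z(z)-Z(z')\big)\cdot(z-z')\geq|z-z'|^2.
\end{align*}
By invariance of domain, $Z$ is a homeomorphism onto an open subset of $\R^{2n-1}$. Its inverse is Lipschitz, so $z$, $b$ and $p=Z-(2A+1)z$ are Lipschitz functions of $Z$. Therefore $\pi_1:Z\mapsto w$ and $\pi_2=J\circ\pi_1$ are locally Lipschitz, and $\pi_1$ is injective with open image.

The identity $db=p$ says that $\pi_1^*\alpha=\pi_2^*\alpha'$ almost everywhere. Pullback by a Lipschitz map commutes with $d$ in the sense of distributions, so
\begin{align*}
\pi_1^*\big(\alpha\wedge(d\alpha)^{n-1}\big)=\pi_2^*\big(\alpha'\wedge(d\alpha')^{n-1}\big)\quad\text{almost everywhere}.
\end{align*}
The same computation shows that $J_0^*\alpha'$ is the contact form of $S\HH^n$. The Liouville measure is a dimensional constant times the contact volume. Thus the area formula for $\pi_1$ and $\pi_2$, summed over a countable partition of $SM$, gives
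\begin{align*}
\mu(\Pi^{-1}(E))=\int_E\#\Pi^{-1}(w_0)\dd\mu_0(w_0).
\end{align*}
The left-hand side is finite for compact $E$, as $\Pi$ is proper. So almost every fiber is finite, and by Step 1 it has at most one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $L$ has full limit set and embeds isometrically in $M$. By Lemma \ref{buse}, we can apply Proposition \ref{mono} with $Y=\HH^n$ and the above time function. By (\ref{PP}), (\ref{cone}) and Lemma \ref{liou}, for almost every $R$,
\begin{align*}
P(R)\leq\int_{|\tau|+(\xi|\eta)<R}m(R,\tau)^{-n}\dd\mu_0.
\end{align*}
By Santal\'o's formula, $\mu_0$ is the product of $\dd\tau$ and a measure on oriented geodesics, which gives mass $\omega_{n-1}\sinh^{n-1}\rho$ to the geodesics meeting a ball of radius $\rho$. Using (\ref{gromov}) and substituting $s=R-|\tau|$, we obtain
\begin{align*}
P(R)\leq2\omega_{n-1}\int_0^Rm(R,R-s)^{-n}\big(e^{2s}-1\big)^{\frac{n-1}2}\dd s.
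\end{align*}
Now
\begin{align*}
m(R,R-s)^2=\frac{\sinh(2R-s)\sinh s}{\cosh^2(R-s)}
\end{align*}
tends to $e^{2s}-1$ as $R\to\infty$. For $R\geq1$ and $0<s<R$, it is at least a fixed positive multiple of $e^{2s}-1$. By dominated convergence,
\begin{align*}
\lim_{R\to\infty}P(R)\leq2\omega_{n-1}\int_0^\infty\frac{\dd s}{\sqrt{e^{2s}-1}}=\pi\omega_{n-1}=\kappa.
\end{align*}
Hence $M$ is isometric to $\HH^n$ by Proposition \ref{mono}.

Conversely, suppose that the limit set omits a point. Then $L$ lies in a closed half-space. Increase the metric in a small ball disjoint from this half-space, so that the curvature is no longer constant. No curve becomes shorter, and the half-space is convex. So the distances in $L$ are unchanged, and $L$ is not metrically rigid.
\end{proof}

The theorem gives an obstruction to embeddings, analogous to the one found in \cite{EK} for subsets of $\R^3$:

\begin{cor}\label{cor1}
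Let $L$ have full limit set in a totally geodesic $\HH^n\subset\HH^{n+1}$, and let $q\in\HH^{n+1}\setminus\HH^n$. Then $L\cup\{q\}$ does not embed isometrically in any Riemannian $n$-manifold.
\end{cor}
\begin{proof}
By Theorem \ref{thm1}, such a manifold would be $\HH^n$. In the hyperboloid model, the matrix $(-\cosh d(p_i,p_j))$ is a Gram matrix, so it has rank at most $n+1$ for points of $\HH^n$. But $L\cup\{q\}$ contains a basis of $\R^{n+1,1}$, for which the rank is $n+2$.
\end{proof}

\begin{rmk}
A manifold of pinched negative curvature whose ideal boundary is M\"obius equivalent to $\partial\HH^n$ has functions $b_\xi$ as in Lemma \ref{buse}; relation (\ref{antipode}) is the antipodal property in \cite{Bi}. We have used in addition that all the $b_\xi$ vanish at one point $o\in M$. So we do not claim that the M\"obius structure alone determines $\HH^n$.
\end{rmk}

\section{Nets in the Euclidean space}\label{sec4}

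In $\R^n$ the endpoints of a line do not determine it, and we have no analogue of Lemma \ref{liou}. We instead bound the monotone quantity by the volume of large balls. This is the reason for the growth condition below.

\begin{thm}\label{thm2}
Suppose that a net $L\subset\R^n$ embeds isometrically in a Riemannian $n$-manifold $M$. Then every geodesic of $M$ is a line, and $d(\cdot,L)$ is bounded on $M$. If $\log\Vol(B_\rho)=o(\rho)$ as $\rho\to\infty$, then $M$ is isometric to $\R^n$.
\end{thm}

We may assume that $L$ contains the origin, which we take as the base point $o$. As in \cite{EK}, we use $1$-Lipschitz extensions of linear functions. For $u\in\Sph$, let
\begin{align*}
b_u(x)=\inf_{q\in L}\big(u\cdot q+d(x,q)\big).
\end{align*}
Then $b_u(q)=u\cdot q$ on $L$, and $b_u+b_{-u}\geq0$ by the triangle inequality.

\subsection{Absence of conjugate points}

\begin{prop}\label{noconj}
The function $d(\cdot,L)$ is bounded, $b_{-u}=-b_u$, and each $b_u$ is $C^1$ with $|\nabla b_u|=1$. There is a continuous flow-invariant map $v:SM\to\Sph$ such that $b_{v(w)}$ increases with unit speed along $\gamma_w$.
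\end{prop}
\begin{proof}
By Lemma \ref{pole}, the segment from $x\in M$ to $q\in L$ is unique and depends continuously on $x$. For $q_1,\dots,q_k\in L$ and weights $t_i\geq0$ with sum $1$, define a point $\Delta(q_1,\dots,q_k;t)$ inductively. If $t_k=1$, it is $q_k$. Otherwise it is the point at fraction $t_k$ of the segment from $\Delta(q_1,\dots,q_{k-1};t/(1-t_k))$ to $q_k$. This point depends continuously on $t$ and does not change when a vertex of weight zero is removed. By induction, $x=\Delta(q_1,\dots,q_k;t)$ satisfies
\begin{align}\label{chain}
d(q_1,x)+d(x,q_k)\leq\sum_{j=1}^{k-1}|q_{j+1}-q_j|.
\end{align}

Let $\{t_p\}_{p\in\mathbb Z^n}$ be a continuous partition of unity on $\R^n$, with $t_p$ supported within distance $n$ of $p$. Choose colors $\nu(p)\in\{1,\dots,N\}$ so that distinct points at distance at most $2n$ have different colors. Fix $u\in\Sph$ and a large $T$, and choose $q_p\in L$ within distance $\delta$ of $p+\nu(p)Tu$. Define $\sigma:\R^n\to M$ by applying $\Delta$ to the points $q_p$ with $t_p(z)>0$, ordered by color and with weights $t_p(z)$. This map is continuous. By (\ref{chain}), there is $K=K(T)$ such that
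\begin{align*}
\big|r(\sigma(z))-|z|\big|\leq K,\qquad\big|d(\sigma(z),\sigma(z'))-|z-z'|\big|\leq K.
\end{align*}

We claim that $\sigma$ is onto. For $|z|=\rho>2K$, let $f(z)\in S_oM$ be the direction from $o$ to $\sigma(z)$. If $f(z)=f(-z)$, then $2\rho-K\leq d(\sigma(z),\sigma(-z))\leq2K$, which is false. So normalizing $f(z)-sf(-z)$, $s\in[0,1]$, gives a homotopy from $f$ to an odd map, and $f$ has odd degree. Since $\sigma(\{|z|=\rho\})$ avoids $B_{\rho-K}$, the image of $\sigma$ contains this ball. The claim follows, and so does the boundedness of $d(\cdot,L)$.

Thus every $x\in M$ satisfies (\ref{chain}) for a chain of at most $N$ points, in which each $q_{j+1}-q_j$ is within $2n+2\delta$ of a positive integer multiple of $Tu$. Then $|q_{j+1}-q_j|\leq u\cdot(q_{j+1}-q_j)+C/T$, with $C$ independent of $T$. Therefore
\begin{align*}
b_u(x)+b_{-u}(x)\leq u\cdot(q_1-q_k)+d(q_1,x)+d(x,q_k)\leq CN/T.
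\end{align*}
Letting $T\to\infty$ gives $b_{-u}=-b_u$. As an infimum of continuous functions, $b_u(x)$ is upper semicontinuous in $u$. Being odd, it is continuous.

Let $q_j\in L$ be within $\delta$ of $-ju$. For each $q\in L$,
\begin{align*}
u\cdot q_j+d(x,q_j)\leq u\cdot q_j+|q_j-q|+d(x,q)\longrightarrow u\cdot q+d(x,q).
\end{align*}
So $u\cdot q_j+d(x,q_j)\to b_u(x)$. A limit of the segments from $x$ to $q_j$ is therefore a ray along which $b_u$ decreases with unit speed. The same holds for $b_{-u}=-b_u$, and the two rays form a line. As in (\ref{squeeze}), $b_u$ is differentiable, its gradient is the unit tangent of this line, and $\nabla b_u(x)$ is continuous in $(x,u)$. The map $u\mapsto\nabla b_u(x)$ is odd, so it is onto $S_xM$.

Finally, put $\Phi=(b_{e_1},\dots,b_{e_n}):M\to\R^n$. It is Lipschitz and restricts to the identity on $L$. Since $d(\cdot,L)$ is bounded,
\begin{align}\label{rough}
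|b_u-u\cdot\Phi|\leq C,\qquad\big||\Phi(x)-\Phi(y)|-d(x,y)\big|\leq C.
\end{align}
If $w=\nabla b_u(x)$, then (\ref{rough}) gives $\Phi(\gamma_w(t))/t\to u$. So $(x,u)\mapsto\nabla b_u(x)$ is a homeomorphism onto $SM$, and its inverse defines $v$.
\end{proof}

\subsection{Volume of balls}
We need the following consequence of Section \ref{pre}. The resulting flatness criterion was proved in \cite{BE} for surfaces, also by means of a differential inequality, and in \cite{C} for universal covers of closed manifolds.

\begin{lemma}\label{vol}
Suppose that every geodesic of an $n$-manifold $M$ is a line, and that
\begin{align*}
\mathcal V:=\liminf_{\rho\to\infty}\frac{\Vol(B_\rho)}{\omega_n\rho^n}<\infty.
\end{align*}
Then there is $C$ such that $C^{-1}s^n\leq\Vol(B_s(x))\leq Cs^n$ for all $x\in M$ and $s>0$. If $\mathcal V\leq1$, then $M$ is isometric to $\R^n$.
\end{lemma}
\begin{proof}
The number $\mathcal V$ does not depend on the center. Take any center and any time function, and let $Y=\R^n$, so that $\Psi=r^{1-n}F(a)$. In this proof, $C$ depends only on $n$.

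For $\lambda>0$, let $h_\lambda(c)$ be the integral of $(1-u^2)^{-n/2}$ over the set of $u\in(-1,1)$ with $n|u-c|\leq\lambda(1-u^2)$. Outside this set, the integrand of $F$ is at most $1/\lambda$ times the absolute value of the integrand of $D$. So
\begin{align*}
|F(a)-F(c)|\leq h_\lambda(c)+D(a,c)/\lambda.
\end{align*}
Fix $u$ and consider the set of $c$ with $n|u-c|\leq\lambda(1-u^2)$. On it, $|c^2-u^2|\leq\lambda(1-u^2)$. If $\lambda\leq\frac12$, then $1-c^2$ is comparable to $1-u^2$, and the set has measure at most $C\lambda(1-u^2)^{\frac{n-1}2}$ for (\ref{density}). If $\lambda\geq\frac12$, then $1-c^2\leq3\lambda(1-u^2)$, and the measure is at most $C\lambda^n(1-u^2)^{\frac{n-1}2}$. By Fubini's theorem, $\av{h_\lambda}\leq C(\lambda+\lambda^n)$.

The function $P$ is locally absolutely continuous. Let $A(R)$ be the area of $\partial B_R$. By (\ref{PP}) and Lemma \ref{mean}, for almost every $R$ and all $\lambda>0$,
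\begin{align}\label{ode}
P(R)\leq\Big(\frac{\kappa}{n\omega_n}+C(\lambda+\lambda^n)\Big)\frac{A(R)}{R^{n-1}}+\frac{RP'(R)}\lambda.
\end{align}
For $\rho/2<R<\rho$, take $\lambda=(n+1)\rho/(\rho-R)$ and multiply by $(n+1)(\rho-R)^n$. This gives $-\big((\rho-R)^{n+1}P\big)'\leq C\rho A(R)$. After integration,
\begin{align*}
\kappa\leq P(\rho/2)\leq C\rho^{-n}\Vol(B_\rho).
\end{align*}
This proves the lower volume bound and shows that $P(\infty):=\lim P$ is at most $C\mathcal V$. Since $m(R,\tau)\leq R$, (\ref{PP}) gives the upper bound $\Vol(B_R)\leq P(\infty)R^n$.

Now fix $\lambda$, multiply (\ref{ode}) by $nR^{n-1}\rho^{-n}$, and integrate over $(0,\rho)$. As $P'$ is integrable, $\int_0^\rho(R/\rho)^nP'(R)\dd R\to0$. Letting $\rho\to\infty$ and then $\lambda\to0$, we get $P(\infty)\leq\kappa\mathcal V$. The last assertion follows from Proposition \ref{mono}.
\end{proof}

We return to the setting of Theorem \ref{thm2}. For $u\in\Sph$, put
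\begin{align*}
\epsilon_u(w)=db_u(w)-u\cdot v(w).
\end{align*}
The next computation is a localized form of the averaging argument of Burago and Ivanov \cite{BI}. For an orthonormal basis $u_1,\dots,u_n$, the function $\beta=b_v-\sum_i(u_i\cdot v)b_{u_i}$ on $SM$ is bounded by (\ref{rough}). Since $\av{(db_u)^2}=\frac1n$,
\begin{align*}
\sum_i\av{\epsilon_{u_i}^2}=2-2\sum_i\av{(u_i\cdot v)\,db_{u_i}}=2\av{X\beta}.
\end{align*}
Let $\chi\geq0$ be a $C^1$ function on $M$ such that $\chi$ and $|\nabla\chi|$ are integrable. Applying (\ref{inv}) to $\chi\beta$, we obtain
\begin{align}\label{energy}
\int_M\chi\av{\epsilon_u^2}\leq C\int_M|\nabla\chi|,\quad\forall u\in\Sph.
\end{align}

\begin{lemma}\label{poly}
If $\log\Vol(B_\rho)=o(\rho)$, then $\Vol(B_\rho)=O(\rho^n)$.
\end{lemma}
\begin{proof}
Let $s=\sqrt{1+|\Phi|^2}$. By (\ref{rough}) and the hypothesis,
\begin{align*}
Z(\lambda)=\int_Me^{-\lambda s}\quad\text{and}\quad W(\lambda)=\int_Mse^{-\lambda s}=-Z'(\lambda)
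\end{align*}
are finite for $\lambda>0$. Apply (\ref{inv}) to $e^{-\lambda s}\Phi\cdot v$. Since $\av{|d\Phi(w)|^2}=1$,
\begin{align}\label{virial}
\lambda\int_M\frac{e^{-\lambda s}}s\av{(\Phi\cdot v)(\Phi\cdot d\Phi(w))}=\int_Me^{-\lambda s}\av{v\cdot d\Phi(w)}\leq Z.
\end{align}
Let $E$ be the sum of $\av{\epsilon_u^2}$ over the vectors $u=e_i$ and $u=(e_i+e_j)/\sqrt2$, $i\neq j$. For these vectors, $\av{(u\cdot v)^2}=\frac1n+O(\sqrt E)$. By polarization, $\av{v\otimes d\Phi(w)}=\frac1nI+O(\sqrt E)$. Also $s-1\leq|\Phi|^2/s\leq s$. So the left-hand side of (\ref{virial}) is at least
\begin{align*}
\frac\lambda n(W-Z)-C\lambda\int_Mse^{-\lambda s}\sqrt E.
\end{align*}
By (\ref{energy}), $\int se^{-\lambda s}E\leq C(Z+\lambda W)$. By the Cauchy--Schwarz inequality, the error term above is at most $C\sqrt\lambda\,(Z+\lambda W)$. Hence, for small $\lambda$,
\begin{align*}
-\lambda Z'(\lambda)\leq\big(n+C\sqrt\lambda\big)Z(\lambda).
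\end{align*}
This integrates to $Z(\lambda)\leq C\lambda^{-n}$, and we take $\lambda=1/\rho$.
\end{proof}

It remains to find the sharp constant in this bound. We use a theorem of Semmes (\cite{Se}; see also \cite[Theorem 6.11]{HK}) in the following special case. Suppose that $M$ is an orientable Riemannian $n$-manifold whose metric balls are contractible and satisfy $C^{-1}s^n\leq\Vol(B_s(x))\leq Cs^n$. Then there is $\Lambda\geq1$ such that
\begin{align}\label{poincare}
\inf_{t\in\R}\int_{B_s(x)}|f-t|\leq\Lambda s\int_{B_{\Lambda s}(x)}|\nabla f|
\end{align}
for all balls and all Lipschitz functions $f$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertions follow from Proposition \ref{noconj}. Assume subexponential growth. By Lemmas \ref{poly} and \ref{vol}, the two-sided volume bounds and (\ref{poincare}) hold, and it suffices to prove $\mathcal V\leq1$. We will show that $\Phi$ is injective and almost volume preserving on most of $B_\rho$.

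Fix a small $\varepsilon>0$ and a finite $\varepsilon$-dense set $U\subset\Sph$. The functions $f_u=b_u-u\cdot\Phi$ are uniformly bounded and uniformly Lipschitz, and $df_u=\epsilon_u-\sum_i(u\cdot e_i)\epsilon_{e_i}$. Let $h=\sum_{u\in U}|\nabla f_u|$. By (\ref{energy}) with a radial cutoff and the Cauchy--Schwarz inequality,
\begin{align}\label{small}
\int_{B_\rho}h\leq C_\varepsilon\rho^{n-\frac12}.
\end{align}
Consider the closed set
\begin{align*}
\mathcal G=\big\{x\in M:|f_u(y)-f_u(x)|\leq\varepsilon d(x,y)\text{ for all }y\in M,\ u\in U\big\}.
\end{align*}

\emph{The complement of $\mathcal G$ is small.}
Suppose that the inequality fails for $x$, $y$ and $u$, and put $s=d(x,y)$. Then $s\leq C/\varepsilon$, because $f_u$ is bounded. The values of $f_u$ on the balls of radius $\varepsilon s/C$ about $x$ and $y$ differ by at least $\varepsilon s/2$. So (\ref{poincare}) on $B_{2s}(x)$ and the lower volume bound give $s^n\leq C_\varepsilon\int_{B_{2\Lambda s}(x)}h$. By the Vitali covering lemma, the upper volume bound and (\ref{small}),
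\begin{align}\label{bad}
\Vol(B_\rho\setminus\mathcal G)=o(\rho^n).
\end{align}

\emph{The map $\Phi$ is injective on $\mathcal G$.}
Fix $x\in\mathcal G$. For $z\in\R^n$, start at $x$ and follow the gradient lines of $b_{e_1},\dots,b_{e_n}$ in turn, for the times $z_1,\dots,z_n$. The endpoint $\psi(z)$ depends continuously on $z$, and the path stays within distance $\sqrt n|z|$ of $x$. Let $y_i$ be the increment of $\Phi$ on the $i$-th segment. Then $e_i\cdot y_i=z_i$. Since $b_u$ is $1$-Lipschitz and $x\in\mathcal G$,
\begin{align*}
u\cdot y_i\leq|z_i|+2\varepsilon\sqrt n|z|,\quad\forall u\in U.
\end{align*}
Hence $|y_i|\leq|z_i|+C\varepsilon|z|$, and so $|y_i-z_ie_i|\leq C\sqrt\varepsilon|z|$. For small $\varepsilon$, we get
\begin{align}\label{nearid}
|\Phi(\psi(z))-\Phi(x)-z|\leq\tfrac12|z|,\quad\forall z\in\R^n.
\end{align}
The maps $\psi$ and $\Phi$ are proper, and $\Phi\circ\psi$ has degree one by (\ref{nearid}). So $\psi$ has nonzero degree and is onto. By (\ref{nearid}) again, $x=\psi(0)$ is the only preimage of $\Phi(x)$.

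\emph{Conclusion.}
On $\mathcal G$ we have $|\nabla f_u|\leq\varepsilon$, so $|\nabla(u\cdot\Phi)|\geq1-\varepsilon$ for $u\in U$. Thus all singular values of $d\Phi$ are at least $1-C\varepsilon$ there, with $C$ independent of $\varepsilon$. The area formula and (\ref{rough}) give
\begin{align*}
(1-C\varepsilon)^n\Vol(B_\rho\cap\mathcal G)\leq\omega_n(\rho+C)^n.
\end{align*}
By (\ref{bad}), $\mathcal V\leq(1-C\varepsilon)^{-n}$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

The growth condition follows from a weak one-sided curvature bound:

\begin{cor}\label{cor2}
Suppose that a net in $\R^n$ embeds isometrically in a Riemannian $n$-manifold $M$ with $\Ric\geq-k(r)^2$, where $k\geq0$ is nondecreasing and $k(r)=o(r)$ as $r\to\infty$. Then $M$ is isometric to $\R^n$.
\end{cor}
\begin{proof}
By (\ref{rough}), $B_\rho$ is covered by $O(\rho^n)$ balls of a fixed radius centered in $B_\rho$. By Bishop's inequality, each of them has volume at most $e^{o(\rho)}$. So Theorem \ref{thm2} applies.
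\end{proof}

\begin{rmk}
If a net in $\R^n$ fails to be metrically rigid, the other manifold must be of a very special kind. It has no conjugate points and is at finite Gromov--Hausdorff distance from $\R^n$, but $\limsup\rho^{-1}\log\Vol(B_\rho)>0$. This cannot happen for $n=2$ by \cite{EK}. We do not know whether it can happen for $n\geq3$.
\end{rmk}

\end{document}
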